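# Exact currents and the concentration of terrace sizes in epitaxial growth with slope selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(1+1)$-dimensional solid-on-solid model with incorporation and a finite Ehrlich–Schwoebel barrier is treated without assuming independent terraces. An exact sum rule expresses the current through the frequency of narrow and empty terraces. It confines the selected mean terrace size $\lambda_o$ to an explicit window for every barrier and system size. For a large incorporation radius and a strong barrier, it gives $\lambda_o$ up to a vanishing error. For weak barriers, where the mean size $\lambda$ is large, the independent-terrace theory fails qualitatively. The variance is asymptotically at least $\lambda^2/(2\ln\lambda)$. Yet on surfaces with between $\lambda^\alpha$ and $\lambda^{1-\alpha}$ steps, for any fixed $\alpha>0$, the relative width of the distribution tends to zero.

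PACS numbers: 81.10.Aj, 05.70.Ln, 68.55.-a

Crystals grown by molecular beam epitaxy often develop mounds whose flanks have a well-defined inclination [1]. This slope is attributed to a balance between the uphill current caused by the Ehrlich–Schwoebel (ES) barrier and the downhill current caused by the incorporation of arriving particles. Both depend nonlinearly on the terrace size, so the balance depends on the fluctuations of the step train. Here we address these fluctuations in the lattice model of Biehl, Ahr, Kinne, Kinzel and Schinzer [2].

Deterministic step models give the selected slope in closed form [3–6], but contain no deposition noise. Noisy step trains have been studied by linearization and by mean-field closures [7]. The terrace size distribution of Ref. [2] is exact for an infinite barrier, a case studied without incorporation in [8]. For finite barriers it rests on a factorization assumption, and we know of no treatment that removes it. The analysis below does so, and determines a regime in which factorization is asymptotically right and one in which it is wrong.

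We consider a periodic staircase of $L$ sites and $N\ge2$ steps which descends to the right. Terrace $i$ lies below step $i$ and has size $l_i\ge0$. Empty terraces represent step bunches, and $\lambda=L/N$. Every site receives particles at unit rate. A particle first moves to the closest of the lowest sites within a distance $R\ge1$. It then diffuses until it attaches to a step, and a downward move is accepted with probability $p_{es}\in(0,1)$. Diffusion is instantaneous and nucleation is neglected.

Put $a=(1-p_{es})/p_{es}$. A walk started on the $k$-th site of a terrace of size $l$ leaves it downward with probability $(k-1)/(l+a)$. The rate of downward diffusion is therefore [2]

$$\Delta(l)=\frac{(l-R)(l-R-1)}{2(l+a)}\quad(l>R),\qquad \Delta(l)=0\quad(l\le R).$$

We will first derive the exact current and bounds on its zeros. We then turn to the distribution of terrace sizes, first for large $R$ and then for weak barriers, where our main result lies.

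After incorporation, a particle deposited at site $k$ is on the terrace containing $k+R$. Terrace $i$ thus receives particles at rate $l_i$. Those which diffuse downward advance the lowest step of the bunch they cross. Such crossings of empty terraces are missing from the rates of [2]. Let $D_i$ be the value of $\Delta$ on the nearest nonempty terrace at or above $i$. Then step $i$ advances, changing $(l_{i-1},l_i)$ by $(+1,-1)$, at the rate

$$r_i=l_i-D_i+D_{i-1},\qquad \sum_ir_i=L .$$

This finite Markov chain is irreducible. Expectations $E$ refer to its stationary process, which is translation invariant.

Set $\beta=(R+a)(R+a+1)/2$ and define the positive, decreasing, convex function

$$v(x)=R+\frac{a+1-x}2\quad(x\le R+1),\qquad v(x)=\frac{\beta}{x+a}\quad(x\ge R+1).$$

For integer $l$ one checks that

$$\Delta(l)=\tfrac12l-v(0)+v(l),\qquad (l+a)\,v(l)=\beta-\kappa(l),\tag1$$

where $\kappa(l)=(R-l)(R-l+1)/2$ for $l<R$ and $\kappa(l)=0$ otherwise. We introduce the force

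$$F_i=v(l_i)+D_i\,\mathbf 1\{l_i=0\},\qquad F_i>0,\quad F_il_i\le\beta .$$

Then $r_i=(l_i+l_{i-1})/2-F_i+F_{i-1}$, and the vector of terrace sizes obeys

$$dl=(Al+KF)\,dt+\nabla dM .\tag2$$

Here $(\nabla f)_i=f_{i+1}-f_i$, $(Af)_i=(f_{i+1}-f_{i-1})/2$ and $K=\nabla\nabla^T$. The $M_i$ are the compensated hop counts, which are orthogonal martingales with variance rates $r_i$. The matrix $A$ is antisymmetric, and all these matrices commute. We write $\langle f,g\rangle=N^{-1}\sum_if_ig_i$ and $\|f\|^2=\langle f,f\rangle$, and invert $K$ on vectors with zero mean.

By (2), the drifts of $\langle l-\lambda,K^{-1}(l-\lambda)\rangle$ and $\|l\|^2$ are $2\langle l-\lambda,F\rangle+\lambda(1-1/N)$ and $2\langle l,KF\rangle+2\lambda$. Both vanish on average, which gives the sum rules

$$E[F_0(\lambda-l_0)]=\tfrac12\lambda(1-1/N),\qquad E[F_0(l_1+l_{-1})]\le\lambda+2\beta .\tag3$$

The particles received by a terrace start from its sites $1-R,\dots,l-R$ and end at site $1$ or $l+1$. Their total displacement per unit time is $lR-l(l-1)/2+l\Delta(l)=l\,v(l)-al/2$. The downhill current, called $\delta/\lambda$ in [2], is hence

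$$J=E[l_0v(l_0)]/\lambda-a/2 .\tag4$$

Let $B=E[D_0;\,l_0=0]$ be the flux across empty terraces. The first sum rule reads

$$EF_0=Ev+B=J+\tfrac12(a+1-1/N).$$

We eliminate $Ev$ with the help of (1) and (4) and obtain, for all parameters,

$$J=\frac{a\,(\lambda_*+1/N-\lambda)/2+aB-E\kappa}{\lambda+a},\qquad \lambda_*=2R+\frac{R(R+1)}{a}.\tag5$$

The only unknowns in (5) concern terraces narrower than $R$. To bound them, put $S(l)=(\lambda-l)(v(l)-v(\lambda))\ge0$ and $u=v(0)-v(\lambda)$. The first sum rule becomes

$$ES+\lambda B=\tfrac12\lambda(1-1/N).\tag6$$

For $\lambda\ge R+1$ and $l\le R$ we have $\lambda-l\ge\lambda(R+1-l)/(R+1)$. Since $u\ge R/2$, we also have $v(l)-v(\lambda)\ge u(R-l)/R$. Thus

$$\kappa(l)\le\frac{R(R+1)}{2\lambda u}\,S(l).\tag7$$

Suppose that $J\le0$. Jensen's inequality gives $v(\lambda)\le Ev\le(a+1)/2$, so that $u\ge R$ and $\lambda\ge2R$. Now (6) and (7) give $E\kappa\le(R+1)/4$, and (5) gives $\lambda\ge\lambda_*-(R+1)/(2a)$.

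Conversely, $l\,v(l)\le\beta l/(l+a)$, which is concave. So $J\le\beta/(\lambda+a)-a/2$, and this is negative for $\lambda>\lambda_*+1$.

The current therefore changes from downhill to uphill for every barrier and every $N$. Up to the spacing $1/N$ of the possible values of $\lambda$, each sign change $\lambda_o$ satisfies

$$2R+\frac{(R-\frac12)(R+1)\,p_{es}}{1-p_{es}}\;\le\;\lambda_o\;\le\;2R+1+\frac{R(R+1)\,p_{es}}{1-p_{es}} .\tag8$$

The upper end is the value without fluctuations, the lattice form of the results in [3,5]. For the example $R=2$, $p_{es}=0.258$ of Ref. [2], where $\lambda_o=6$ is reported, the window is $[5.56,7.09]$ and $\lambda_*=6.09$.

The value $\lambda_*$ becomes exact when $R\to\infty$ with $p_{es}=O(1/R)$ and $N\to\infty$ at any rate. By (8) we may take $2R\le\lambda=O(R)$. Then $\gamma_0=-v'(\lambda)$ stays between two positive constants. From the form of $v$,

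$$S\ge\tfrac12\gamma_0\min\{(l-\lambda)^2,\lambda|l-\lambda|\},\qquad 0\le v(l)-v(\lambda)+\gamma_0(l-\lambda)\le S/a .$$

By (6), $E|l_0-\lambda|=O(\sqrt\lambda)$, and $F_0=v(\lambda)-\gamma_0(l_0-\lambda)$ up to an error whose mean modulus is $O(1)$. In particular $r_i/\lambda\to1$ in mean. By the martingale central limit theorem, the $M_i/\sqrt\lambda$ tend to Brownian motions that are independent of each other and of the initial state.

Now integrate (2) over a fixed time $t$. Every subsequential limit $\zeta$ of $(l-\lambda)\sqrt{2\gamma_0/\lambda}$ is the sum of a centered Gaussian field with covariance $1-e^{-2\gamma_0tK}$ and an independent remainder. Fatou's lemma in (6) gives $E\zeta_0^2\le1$, so the remainder vanishes as $t\to\infty$. The $\zeta_i$ are therefore independent standard Gaussians, as a linearization like that of [7] would suggest.

These fluctuations exhaust (6). Hence $B\to0$ and, by (7), $E\kappa=o(R)=o(a)$. Equation (5) yields

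$$\lambda_o=2R+\frac{R(R+1)\,p_{es}}{1-p_{es}}+o(1).\tag9$$

Fluctuations thus lower the deterministic value by exactly one lattice constant in this limit.

Weak barriers are very different. From now on $R$ is fixed, $a$ is bounded and $\lambda\to\infty$. By (8), this includes the selected slope for $p_{es}\to1$. The factorized theory [2] gives the size distribution $P(l)$ through

$$\frac{P(l+1)}{P(l)}=\frac{\lambda-\bar\Delta+[1-P(0)]\Delta(l)}{l+1-\Delta(l+1)+\bar\Delta}=1+\frac{O(1)-P(0)\,l}{l+\lambda+O(1)},$$

where $\bar\Delta=\sum_lP(l)\Delta(l)$. Here $P(0)=O(1/\lambda)$, since otherwise the mean would be $o(\lambda)$ along a subsequence. The ratio is then $1+O(1/\lambda)$ for $l\le2\lambda$. So this theory predicts a spread of order $\lambda$, with a fixed fraction of the terraces narrower than $\lambda/2$.

The prediction cannot hold jointly with independence, however fast $N\to\infty$. Indeed, (3) gives $EF_0\le\frac12+\beta/\lambda$. By (2), $l(1)-e^Al(0)$ therefore has components of mean modulus $O(\sqrt\lambda)$. For any limit $\xi$ of $l/\lambda$, it follows that $\xi_0$ has the law of $\sum_jc_j\xi_j$. The Bessel coefficients $c_j$ of $e^A$ are absolutely summable, add up to one, and are not all positive. If the $\xi_j$ were independent and nondegenerate, this sum would fall below the essential infimum of $\xi_0$ with positive probability, a contradiction.

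What happens instead is our main result. With $\sigma^2=\lambda^2/(2\ln\lambda)$ and any fixed $\alpha>0$, we will prove

$$\operatorname{Var}l_0\ge(1-o(1))\,\sigma^2\qquad\text{whenever }N\to\infty,\tag{10}$$

$$E|l_0-\lambda|=o(\lambda)\qquad\text{whenever }\lambda^\alpha\le N\le\lambda^{1-\alpha}.\tag{11}$$

Heuristically, the flow $e^{tA}$ conserves the variance, which is removed essentially only in collisions of steps. The sum rule calls for collisions with a probability of order $1/\lambda$, and a Gaussian achieves this at variance $\sigma^2$. In the proof, the sum rule forces $l$ to follow the recent noise closely. The condition $l\ge0$ then leaves no room for older fluctuations.

We fix a small $\varepsilon>0$, which is sent to zero after $\lambda\to\infty$. Constants $C,c>0$ may depend on the fixed parameters, including $\varepsilon$. The constants in $O(\varepsilon)$ are absolute. The argument has eight steps.

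**(a)** Let $l^{\rm in}$ be the initial state and $m(t)=E[l(t)\mid l^{\rm in}]$. As in couplings of gradient interfaces [9], we compare two copies $l,l'$, here run independently from $l^{\rm in}$. The drift of $\langle l-l',K^{-1}(l-l')\rangle$ is at most $2\langle F-F',l-l'\rangle+2\lambda\le4\beta+2\lambda$. Since $K\le4$,

$$E\|l(t)-m(t)\|^2\le C\lambda t .\tag{12}$$

**(b)** Put $\gamma=\lambda/(2\sigma^2)$ and $T=\lambda/\sqrt{\ln\lambda}$. Let $\Pi$ project onto the wave numbers $\varepsilon\le|k|\le\pi$. Its diagonal entries equal $\varpi=1-O(\varepsilon)$.

We retain some of the hops, at predictable rates $\tilde r_i\le r_i$ and with compensated counts $\tilde M_i$. They drive a damped linear field:

$$g(t)=\int_0^tG_{t-t'}\nabla d\tilde M(t'),\qquad G_t=\Pi e^{t(A-\gamma K)} .$$

Its predictable covariance is

$$V(t)=\int_0^tG_{t-t'}\nabla\operatorname{diag}\tilde r(t')\,\nabla^TG_{t-t'}^T\,dt' .$$

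Constant rates $\lambda$ would give $V\le\sigma^2\Pi$. Assume for the moment that, for $t\le T$,

$$V(t)\le(1+\varepsilon)\sigma^2\Pi,\qquad E\langle\tilde r(t),1\rangle\ge\lambda-o(\lambda).\tag{13}$$

A martingale with jumps at most $h$ and predictable variance at most $W$ exceeds $x$ with probability at most $\exp[-x^2/2(W+hx)]$ [10]. Hence $E(-g_j-(1+2\varepsilon)\lambda)_+\le\lambda^{-3\varepsilon+o(1)}$. Also $g=\nabla y$ with $y=K^{-1}\nabla^Tg$, and $g_j,y_j$ have $L^n$ norms $O(\sigma)$ for every fixed $n$.

We split off from $F$ the terms $D_j\mathbf 1\{l_j=0\}$ with $D_j>X=\lambda^{1+\varepsilon}$. The rest is at most $X+v(0)$ and has mean at most $\frac12+o(1)$. It contributes at least $-(1+2\varepsilon)\lambda/2-o(\lambda)$ to $E\langle F,g\rangle$.

On a run of empty terraces, $D$ is constant and the sum of the $g_j$ is a difference of two values of $y$. The second sum rule gives $E\,N^{-1}\sum_{\rm runs}D^2\le C\lambda$. By Hölder's inequality with $n'=n/(n-1)$, the terms split off contribute at most $C\sigma(\lambda X^{n'-2})^{1/n'}$ in modulus. This is $o(\lambda)$ for large $n$.

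Equation (2) implies

$$\frac d{dt}E\langle l,K^{-1}g\rangle=E\langle F,g\rangle-\gamma E\langle l,g\rangle+\varpi E\langle\tilde r,1\rangle .$$

As $E[g\mid l^{\rm in}]=0$, we may replace $l$ by $l-m$ on the left. By (12), $|E\langle l,K^{-1}g\rangle|\le C\sigma\sqrt{\lambda T}=o(\lambda T)$. Averaging over $[0,T]$, we find a deterministic time $t_1\le T$ with

$$E\langle l(t_1),g(t_1)\rangle\ge(1-O(\varepsilon))\,\sigma^2 .\tag{14}$$

**(c)** To prove (10) we may suppose that $\operatorname{Var}l_0\le\sigma^2$. Thin the hops at random to the rates $\tilde r_i=\min\{r_i,(1+\varepsilon)\lambda\}$. Since $E|r_0-\lambda|\le\sigma+2EF_0=o(\lambda)$, both conditions (13) hold. The Cauchy–Schwarz inequality in (14), with $E\|g\|^2\le(1+\varepsilon)\sigma^2$, proves (10).

**(d)** For (11) let $\lambda^\alpha\le N\le\lambda^{1-\alpha}$ and $\varepsilon<\alpha/4$. We now retain all hops up to the first time $\tau$ at which

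$$U(t)=\int_0^t\Pi e^{-t'A}\,[\operatorname{diag}r(t')-\lambda]\,e^{t'A}\Pi\,dt'$$

reaches the operator norm $\lambda^{2-\alpha/2}$. The matrix $V(t)$ differs from its value for the constant rates $\lambda$, also stopped at $\tau$, by $\int_0^{t\wedge\tau}H\,dU\,H^T$. Here $H(t')=e^{tA}e^{-\gamma K(t-t')}\nabla$. Integration by parts bounds the difference by $C(1+\gamma T)\lambda^{2-\alpha/2}=o(\sigma^2)$. This is the first condition in (13).

For the second, we show that $\tau>T$ with high probability. Use Fourier coefficients $\hat f(k)=N^{-1}\sum_jf_je^{-ikj}$. In the Fourier basis $U$ has zero diagonal, because $r$ has spatial mean $\lambda$. Its other nonzero entries are

$$U_{kq}(t)=\int_0^te^{-it'(\sin k-\sin q)}\,\hat r(d,t')\,dt',\qquad d=k-q\ (\mathrm{mod}\ 2\pi),\quad |d|\le\pi .$$

The coefficient $\hat r(d)$ is a bounded combination of $\hat l(d)$ and $\hat F(d)$. By (2), $\hat l(d)$ rotates with frequency $\sin d$. The frequency mismatch satisfies

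$$|\sin d-\sin k+\sin q|=4\,\bigl|\sin\tfrac d2\sin\tfrac k2\sin\tfrac q2\bigr|\ge c|d| .$$

We integrate by parts, using (2) and $|\hat l|\le\lambda$. Since $K$ and $\nabla$ supply factors $O(d^2)$ and $O(|d|)$,

$$|U_{kq}(t)|\le C\Bigl(\lambda/|d|+\int_0^T\langle F,1\rangle\,dt'+|\mu_{kq}(t)|\Bigr),$$

where $\mu_{kq}$ is a martingale with variance at most $\lambda T/N$. Bound the first two terms by row and column sums, and the last by the Hilbert–Schmidt norm and Doob's inequality. The result is

$$E\sup_{t\le T}\|U\|_{\rm op}\le C\bigl(\lambda N\ln N+NT+\sqrt{N\lambda T}\bigr)\le C\lambda^{2-\alpha}\ln\lambda .$$

Thus $\tau\le T$ has probability $o(1)$, and (13) and (14) hold.

**(e)** Next we replace $g(t_1)$ by an exactly Gaussian vector, using Lindeberg's method. Let $\Sigma=(1+2\varepsilon)\sigma^2\Pi$ and $\tilde g=g(t_1)+(\Sigma-V(t_1))^{1/2}Z$, with an independent standard Gaussian vector $Z$.

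Let $x_t$ and $V_t$ denote the integrals defining $g(t_1)$ and $V(t_1)$, taken up to $t\le t_1$. For $|h|\le1$ consider $E_Zh(x_t+(\Sigma-V_t)^{1/2}Z)$. In its drift, the decrease of the covariance cancels the second-order terms of the jumps. As $\Sigma-V_t\ge\varepsilon\sigma^2\Pi$, the remainder is $O(\sigma^{-3})$ per hop. The mean number of hops is at most $LT$.

Given $l^{\rm in}$, the law of $\tilde g$ is therefore within $CLT/\sigma^3\le\lambda^{-c}$ of $\mathcal N(0,\Sigma)$ in total variation. A maximal coupling provides $\hat g\sim\mathcal N(0,\Sigma)$ that is independent of $l^{\rm in}$, uses no information after $t_1$, and equals $\tilde g$ with probability at least $1-\lambda^{-c}$. The fourth moments give $E\|\hat g-\tilde g\|^2\le\lambda^{-c}\sigma^2$. Pairing with $l-m$ and using (12), we see that (14) holds with $\hat g$ in place of $g(t_1)$.

**(f)** We need a dispersion estimate. For an interval $I$ of wave numbers, any $j$ and $\phi$, and $\lambda^{\varepsilon/2}\le|t|\le\lambda$,

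$$\Bigl|N^{-1}\sum_{k\in I}e^{ijk+it\sin(k+\phi)}\Bigr|\le\lambda^{-c}.\tag{15}$$

This follows from van der Corput's test [11]. If $n\ge2$ and $0<\Lambda\le|f^{(n)}|\le h\Lambda$ on an interval of length at most $N$, then the sum of $e^{2\pi if}$ over its integers is

$$O\bigl(h^{2^{2-n}}N\Lambda^{1/(2^n-2)}+N^{1-2^{2-n}}\Lambda^{-1/(2^n-2)}\bigr).$$

Take the smallest $n\ge2$ with $|t|\le N^{n-1/2}$. It is bounded, because $N\ge\lambda^\alpha$. Discard the fraction $O(N^{-\eta})$ of the $k$ for which the $n$-th derivative of the sine has modulus below $N^{-\eta}$. On the remaining intervals, $h=N^\eta$ and $\Lambda\asymp|t|N^{-n-\eta}$. Both terms are then $O(N^{1-c})$ for small $\eta$.

**(g)** From here on, time is counted from $t_1$ and runs up to $\theta=\lambda^{1-\varepsilon}$. Put $\hat\sigma^2=(1+2\varepsilon)\varpi\sigma^2$ and $z(t)=e^{tA}\hat g/\hat\sigma$. The $z_i(t)$ are standard Gaussians with correlations $\rho_{ij}=(\Pi e^{(t-t')A})_{ij}/\varpi$, and $\sum_j\rho_{ij}^2\le2$. By (15), $|\rho_{ij}|\le\lambda^{-c}$ when $|t-t'|\ge\lambda^{\varepsilon/2}$.

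We define two nonnegative weights. The first selects rare negative values of $z$. Let $s=(1-\varepsilon)\sqrt{2\ln\lambda}$, and let $\psi\ge0$ be a fixed smooth bump supported in $[-1,1]$. With $Z$ now a standard Gaussian variable, set

$$w(z)=\frac{\psi(z+s)}{E\psi(Z+s)}=1-s_1z+\varphi(z),\qquad s_1=-E[Zw(Z)]=s+O(1).$$

Then $E\varphi(Z)=E\varphi'(Z)=0$. Moreover $|\varphi''|\le\lambda^{o(1)}\omega$, where $\omega(z)=e^{s^2/2}\mathbf 1\{|z+s|\le1\}$.

Consider a fixed number of points whose times are at least $\lambda^{\varepsilon/2}$ apart. The product of their factors $\omega$ has mean at most $\lambda^{o(1)}$, by the Gaussian tail bound for the sum of their $z$. Closer points are rare enough, because

$$e^{s^2/2}\lambda^{\varepsilon/2}/\theta\le\lambda^{-\varepsilon/4}.\tag{16}$$

The second weight favors terraces that are expected to be narrow. Let $e_j(t)=\operatorname{sgn}(\lambda-m_j(t))$ and $\chi=\frac12+\frac14(e-\langle e,1\rangle)$. It depends only on $l^{\rm in}$, lies in $[0,1]$, and has spatial mean $\frac12$. Since $m$ has spatial mean $\lambda$,

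$$\langle\chi,m\rangle=\tfrac12\lambda-\tfrac14\langle|m-\lambda|,1\rangle .\tag{17}$$

With products of vectors taken componentwise, define

$$\Psi(t)=\theta^{-1}\int_t^\theta e^{(t-t')A}\,\chi(t')\,[w(z(t'))-1]\,dt' .$$

We claim that, uniformly in $j$ and $t$ and for every fixed even $n$,

$$E|\Psi_j(t)|^n\le\lambda^{o(1)},\qquad E\Bigl\|\Psi(0)+\frac{s_1}{2\hat\sigma}\hat g\Bigr\|^2\le\lambda^{-c}.\tag{18}$$

We condition on $l^{\rm in}$, so that $\chi$ is fixed. The part of $\Psi_j(t)$ that comes from $-s_1z$ is Gaussian with variance $O(s^2)$. At $t=0$ this part of $\Psi$ equals $-(s_1/\hat\sigma)(\frac12+Q)\hat g$, where

$$Q=\theta^{-1}\int_0^\theta e^{-tA}\operatorname{diag}\chi'(t)\,e^{tA}dt,\qquad\chi'=\chi-\tfrac12 .$$

One has

$$\operatorname{tr}QQ^T=\theta^{-2}\iint\sum_{i,j}\chi_i'(t)\,\chi_j'(t')\,\bigl[(e^{(t-t')A})_{ij}\bigr]^2\,dt\,dt' .$$

The circulant matrix of squared entries has the eigenvalues $N^{-1}\sum_q\exp[2i(t-t')\sin\frac k2\cos(q+\frac k2)]$. Only $k\ne0$ contributes, as $\chi'$ has zero mean. These eigenvalues have modulus at most one, and by (15) at most $\lambda^{-c}$ when $|t-t'|\ge N\lambda^{\varepsilon/2}$. The other pairs of times form a fraction $O(\lambda^{-\alpha/2})$. Hence $N^{-1}\operatorname{tr}QQ^T\le\lambda^{-c}$ and $E\|Q\hat g\|^2\le\lambda^{-c}\sigma^2$.

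Call $\Phi$ the part of $\Psi$ that comes from $\varphi$. Regard it as a function of the standard Gaussian vector underlying $\hat g$. Both $\Phi_o$ and its gradient have zero mean, for every site $o$.

We use Pisier's inequality [12]. For a Hilbert-space-valued function $f$ of a standard Gaussian vector, it bounds the $L^n$ norm of $f-Ef$ by $C_n$ times the $L^n$ norm of the Hilbert–Schmidt norm of its derivative. Applied twice, it gives $E|\Phi_o|^n\le CE\,\mathcal H_o^{n/2}$. Here $\mathcal H_o$ is the squared Hilbert–Schmidt norm of the Hessian,

$$\mathcal H_o=\theta^{-2}\iint\sum_{i,j}b_{oi}\,b_{oj}\,\chi_i\chi_j\,\varphi''(z_i)\,\varphi''(z_j)\,\rho_{ij}^2\,dt'dt'' .\tag{19}$$

Quantities indexed by $i$ are taken at time $t'$ and those indexed by $j$ at $t''$, with $b_{oi}=(e^{(t-t')A})_{oi}$.

For the second bound in (18), take $n=2$ and average (19) over $o$. Now $\sum_ob_{oi}b_{oj}=(e^{(t'-t'')A})_{ij}$, which is at most $\lambda^{-c}$ in modulus for separated times. For close times we use (16). This yields $E\|\Phi(0)\|^2\le\lambda^{-c}$.

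For the first bound, use $2|b_{oi}b_{oj}|\le b_{oi}^2+b_{oj}^2$. Then

$$\mathcal H_o\le\lambda^{o(1)}\,\theta^{-2}\iint\sum_{i,j}b_{oi}^2\,\rho_{ij}^2\,\omega(z_i)\,\omega(z_j)\,dt'dt'' ,$$

and the spatial weights sum to at most $2$. The power $n/2$ involves $n$ times. Go through them in order and discard each one that lies within $\lambda^{\varepsilon/2}$ of a time listed before it. A discarded point costs a factor $e^{s^2/2}$ but restricts its time to a fraction $O(\lambda^{\varepsilon/2}/\theta)$. By (16), this is a net gain. The remaining product has mean at most $\lambda^{o(1)}$. This proves (18).

**(h)** Finally we use the positivity of the terrace sizes. The weights are known at time $0$, so the later noise in (2) drops out of the average. Integrating (2), we get

$$0\le\frac1\theta\int_0^\theta E\langle\chi\,w(z),l\rangle\,dt=\frac1\theta\int_0^\theta E\langle\chi,m\rangle\,dt+E\langle\Psi(0),l(0)\rangle+\int_0^\theta E\langle K\Psi,F\rangle\,dt .$$

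In the last term we distinguish whether $|(K\Psi)_j|$ is below or above $\lambda^{\varepsilon/2}$. In the first case we use $EF_j\le C$. In the second we use $F_j\le C\lambda^2$ and (18) with large $n$. The term is $O(\theta\lambda^{\varepsilon/2})=o(\lambda)$.

In the middle term we may replace $l$ by $l-m$, because $E[\Psi(0)\mid l^{\rm in}]=0$. By (12), (18) and step (e), it equals

$$-\frac{s_1}{2\hat\sigma}E\langle\hat g,l(0)\rangle+o(\lambda)\le-(1-O(\varepsilon))\frac\lambda2 .$$

With (17), the time average of $E\langle|m-\lambda|,1\rangle$ is therefore $O(\varepsilon)\lambda$. By (12), $E\|l-m\|^2\le C\lambda T=o(\lambda^2)$. Since $l$ is stationary and $\varepsilon$ is arbitrary, (11) follows.

In the range of (11), the fraction of terraces narrower than $\lambda/2$ tends to zero, contrary to the factorized theory. Moreover $l_0v(l_0)\to\beta$ in probability, and it is bounded by $\beta$. So (4) gives $J=(\beta+o(1))/\lambda-a/2$. For $p_{es}\to1$ and $a^{-\alpha}\le N\le a^{\alpha-1}$, this combines with (8) to give

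$$(1-p_{es})\,\lambda_o\longrightarrow R(R+1).\tag{20}$$

In summary, we have obtained the current (5) and the window (8) for the selected slope at all finite barriers and system sizes, with no closure assumption. For large $R$ and strong barriers, terraces become independent and the selected size is given by (9). For weak barriers, a broad distribution of independent terraces is impossible, and in the range of (11) the distribution concentrates at its mean. By (10), the relative standard deviation is asymptotically at least $(2\ln\lambda)^{-1/2}$. The narrowing is thus very slow, and it does not conflict with the agreement between theory and simulation found in [2] at small $\lambda$.

Several questions remain. We expect (10) to be sharp and (11) to persist when $N\to\infty$ first, but have proved neither. In that order of limits, (8) determines $\lambda_o$ for weak barriers only up to a factor $1-1/(2R)$. We have also not shown that the zero of the current is unique. All results concern stationary tilted surfaces, and the tops and valleys of mounds call for a separate treatment.

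---

[1] A. Pimpinelli and J. Villain, *Physics of Crystal Growth* (Cambridge University Press, 1998); T. Michely and J. Krug, *Islands, Mounds and Atoms* (Springer, 2004).

[2] M. Biehl, M. Ahr, M. Kinne, W. Kinzel, and S. Schinzer, arXiv:cond-mat/0102166.

[3] S. Schinzer, S. Köhler, and G. Reents, arXiv:cond-mat/9905134.

[4] M. Li and J. W. Evans, Phys. Rev. Lett. **95**, 256101 (2005).

[5] P. Politi, arXiv:cond-mat/0601655.

[6] I. Johnson, C. Ratsch, F. Gibou, and D. Margetis, Phys. Rev. E **100**, 052802 (2019).

[7] P. N. Patrone, T. L. Einstein, and D. Margetis, Phys. Rev. E **82**, 061601 (2010); P. N. Patrone, R. Wang, and D. Margetis, J. Phys. A **44**, 315002 (2011).

[8] J. Krug and M. Schimschak, J. Phys. I France **5**, 1065 (1995).

[9] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).

[10] S. van de Geer, Ann. Statist. **23**, 1779 (1995), Lemma 2.1.

[11] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Theorems 5.9, 5.11 and 5.13.

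[12] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), Theorem 2.2.
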